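\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\par\medskip\noindent{\bf Proof.}\ }
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Branch divisors and the unramified cohomology of cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen's theorem on double covers of rational surfaces embeds the two-torsion of the Jacobian of the branch curve into the Brauer group of the cover. We extend it to all dimensions, using unramified cohomology. For very general cyclic covers of any degree we find the exact condition for injectivity: apart from trivial cases, the intermediate covers of prime degree must have positive geometric genus. The criterion applies to all projective spaces, to all threefolds with a very ample line bundle, and to sufficiently positive line bundles in any higher dimension.
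\end{abstract}

\maketitle

Let $X$ be a double cover of a smooth projective rational surface, branched over a smooth curve $C$. If $Pic(X)$ is torsion-free and is fixed by the covering involution, then $J(C)_2$ embeds into $Br(X)_2$. This is Theorem 6.2 of \cite{vG}, where it is attributed to the referee. The hypotheses on $Pic(X)$ have since been removed by Creutz and Viray \cite{CV}, who allow ruled surfaces, by Ingalls, Obus, Ozman and Viray \cite{IOOV}, who treat cyclic covers of the plane of prime degree, and by Skorobogatov \cite{Sk}. These results all describe the Brauer group of the cover, which lives in cohomological degree two.

Both $J(C)_2$ and $Br(X)_2$ are unramified cohomology groups. For a cyclic cover $X\to Y$ of degree $m$ of a rational $n$-fold, with smooth branch divisor $B$, there is likewise a natural map
$$
\Phi:H^{n-1}_{nr}(B,\ZZ/m)\lra H^n_{nr}(X,\ZZ/m).
$$
We are interested in its kernel. For surfaces the kernel is governed by $Pic(X)$, and thus by Hodge theory. For threefolds it is already governed by torsion in a Chow group.

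We define $\Phi$ in section \ref{unr}. In section \ref{dbl} we prove a theorem on double covers in any dimension whose case $n=2$ contains \cite{vG}, Theorem 6.2. Its hypotheses are hard to verify when $n\geq3$. The main result, Theorem \ref{main}, replaces them by a numerical condition. If $Y$ is a projective space or a rational threefold, $L$ is very ample and $B\in|L^m|$ is very general, it gives an inclusion
$$
H^{n-1}(B,\ZZ/m)/H^{n-1}(Y,\ZZ/m)\;\hookrightarrow\;H^n_{nr}(X,\ZZ/m)
$$
provided that every intermediate cover of prime degree has $p_g>0$. Apart from trivial cases this condition is necessary. For threefolds the inclusion reads
$$
Br(B)_m\;\hookrightarrow\;H^3_{nr}(X,\ZZ/m).
$$
The theorem also covers every base $Y$ of dimension $n\geq3$, rational or not, if $L$ is a product of $n-2$ very ample line bundles.

The closest earlier work in higher dimension is that of Bloch and Esnault \cite{BE}. They use good ordinary reduction at $p$ to find classes mod $p$ which survive on all Zariski open sets, and then apply monodromy. We use monodromy in the same way, but we make no assumption on the reduction of $X$ or $Y$. In section \ref{gen} we reduce the theorem to a statement about a single degenerate branch divisor. In section \ref{red} we verify that statement by taking residues, in the spirit of Gabber's appendix to \cite{CT2}. For projective space we obtain the full range of degrees in section \ref{proj}, from a $p$-adic congruence on an inseparable cover. In section \ref{exa} we give some consequences, compute the kernel and cokernel of $\Phi$ for every smooth double solid in terms of its Chow group, and list what remains open.

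\section{Unramified cohomology}\label{unr}

\subsection{Definitions}
Varieties are defined over $\CC$. We fix $m\geq2$, write $H^q(W)$ for $H^q(W,\ZZ/m)$ and ignore Tate twists. The $m$-torsion of an abelian group $A$ is denoted by $A_m$.

Let $W$ be smooth and irreducible. The Galois cohomology group $H^q(\CC(W))$ is the limit of the groups $H^q(W')$ over the dense Zariski open sets $W'\subset W$. The classes with zero residue along every prime divisor of $W$ form the subgroup $H^q_{nr}(W)$. It equals $H^0(W,\cH^q)$, where $\cH^q$ is the Zariski sheaf associated to $H^q$ (\cite{BO}). For disconnected $W$ one sums over the components. We put
$$
N^1H^q(W)=\ker\big(H^q(W)\to H^q_{nr}(W)\big),\qquad \bar H^q(W)=H^q(W)/N^1H^q(W).
$$
Then $H^1_{nr}(W)=H^1(W)$. The Kummer sequence gives $N^1H^2(W)=Pic(W)/m$ and $H^2_{nr}(W)=\bar H^2(W)=Br(W)_m$.

\subsection{Some general results}\label{facts}
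Let $W$ be smooth of dimension $n$.
\begin{itemize}
\item[a)] If $W$ is affine, its cohomology with coefficients in any local system vanishes in degrees $>n$. If $\Omega$ is a regular sublevel set of a strictly plurisubharmonic exhaustion function on $W$, then $H^{n+1}(W,\Omega)=0$. Both facts follow from the bound $n$ for the Morse indices of such a function (\cite{AF}).
\item[b)] For a field $K\supset\CC$ the symbol map $K_q^M(K)/m\to H^q(K)$ is bijective (Rost and Voevodsky, \cite{Voe}). Hence $H^q(K,\ZZ/p)\to H^q(K)$ is injective if $p$ divides $m$.
\item[c)] If $W$ is projective and uniruled, each class in $H^n(W,\ZZ)$ vanishes on a dense Zariski open set. If moreover $n=3$, then $H^3_{nr}(W)=0$ (\cite{CTV}, Prop.\ 3.3, Thm 1.2).
\item[d)] If $W$ is projective and rational and $n\geq2$, then $H^q_{nr}(W)=0$ for $q>0$ and $H^1(W,\cH^n)=0$. Indeed, these groups are birational invariants which vanish for $\PP^n$ (\cite{CTV}, \S\S 2, 3).
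\end{itemize}

\subsection{The map $\Phi$}\label{phi}
Let $Y$ be a smooth projective variety of dimension $n\geq2$ with a line bundle $L$. Let $F\in H^0(Y,L^m)$ define a smooth non-empty divisor $B$, and let $f:X\to Y$ be the cover $w^m=F$. We write $i:B\to Y$ and $j:B\to X$ for the inclusions, and put $U=Y-B$ and $V=f^{-1}(U)$. The Gersten complexes of $Y$, $U$ and $B$ give an exact sequence
$$
0\lra H^n_{nr}(Y)\lra H^n_{nr}(U)\stackrel{\partial}{\lra}H^{n-1}_{nr}(B)\lra H^1(Y,\cH^n).
$$
Pull-back by $f$ multiplies residues along $B$ by $m$, so it kills them. Thus we can define
$$
\Phi:\partial H^n_{nr}(U)\lra H^n_{nr}(X)/f^*H^n_{nr}(Y),\qquad \partial\beta\longmapsto f^*\beta.
$$
For Brauer groups this construction is used in \cite{F}, \cite{IOOV} and \cite{Sk}. If $Y$ is rational, then by \ref{facts}d) the map $\Phi$ is defined on all of $H^{n-1}_{nr}(B)$ and takes values in $H^n_{nr}(X)$.

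We apply $\Phi$ to classes in $H^{n-1}(B)$ through their images in $H^{n-1}_{nr}(B)$. For any $Y$ it is defined on the vanishing cohomology
$$
\Van=\partial H^n(U)=\ker\big(i_*:H^{n-1}(B)\to H^{n+1}(Y)\big).
$$
Let $N\subset H^{n-1}(B)$ be the group of classes on which $\Phi$ is defined and zero. The class $\epsilon\in H^1(U)$ of the cover satisfies $f^*\epsilon=0$ and $\partial(\epsilon\cup y)=\pm i^*y$ for $y\in H^{n-1}(Y)$. Therefore
$$
i^*H^{n-1}(Y)\subset N.
$$

\section{Double covers of rational varieties}\label{dbl}

\subsection{}\label{dblseq}
In this section $m=2$, and $B$ need not be ample or connected. We use the exact sequence of the \'etale double cover $V\to U$ (compare \cite{Sk}):
$$
H^{q-1}(U)\stackrel{\epsilon\,\cup}{\lra}H^q(U)\stackrel{f^*}{\lra}H^q(V)\stackrel{f_*}{\lra}H^q(U).
$$
A class in $f^*H^q(U)$ has zero residue, so it extends to $X$. We put
$$
I^q=f^*H^q(Y)+j_*H^{q-2}(B)\;\subset\;H^q(X).
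$$

\subsection{Theorem}\label{thmdbl}
Let $Y$ be rational and let $m=2$. Assume that $H^{n-1}(X)=I^{n-1}$ and that $N^1H^n(X)\subset I^n$. Let $\overline{\Van}$ be the image of $\Van$ in $H^{n-1}_{nr}(B)$. Then there is an exact sequence
$$
0\lra\overline{\Van}\stackrel{\Phi}{\lra}\bar H^n(X)\stackrel{f_*}{\lra}f_*H^n(X)/i_*H^{n-2}(B)\lra0.
$$

\ts
As $Y$ is rational we have $I^n\subset N^1H^n(X)$, so $\bar H^n(X)=H^n(X)/I^n$. Since $f_*f^*=0$ and $f_*j_*=i_*$, the last map is well defined. The image of $\Phi$ consists of the classes of those $\alpha\in H^n(X)$ for which $\alpha|_V\in f^*H^n(U)$. By \ref{dblseq} this means that $f_*\alpha$ vanishes on $U$, that is, $f_*\alpha\in i_*H^{n-2}(B)$.

Now let $\beta\in H^n(U)$ satisfy $\Phi(\partial\beta)=0$. An extension of $f^*\beta$ to $X$ lies in $I^n$, so $f^*\beta=f^*y$ on $V$ for some $y\in H^n(Y)$. Hence $\beta=y+\epsilon\cup\gamma$ with $\gamma\in H^{n-1}(U)$. As $H^{n-1}(X)=I^{n-1}$, the same argument gives $\gamma=y'+\epsilon\cup\gamma'$ with $y'\in H^{n-1}(Y)$. Over $\CC(Y)$ the classes $y$, $y'$ and $\epsilon\cup\epsilon=\epsilon\cup(-1)$ vanish. So $\beta$ vanishes there, and $\partial\beta=0$ in $H^{n-1}_{nr}(B)$.
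\qed

\subsection{The case of surfaces}
Let $n=2$. Then $\overline{\Van}=J(B)_2$ and $\bar H^2(X)=Br(X)_2$. If $Pic(X)$ is torsion-free, then $H^1(X)=0$. A line bundle fixed by the involution can be linearized, so it is defined by an invariant divisor. Such a divisor is a pull-back plus a combination of components of $j(B)$. Hence $N^1H^2(X)\subset I^2$ if the involution fixes $Pic(X)$. We recover the inclusion of \cite{vG}, Theorem 6.2, and the formula given there for the quotient follows by comparing dimensions.

\section{Very general cyclic covers}\label{gen}

\subsection{}\label{vg}
From now on $L$ is very ample and $m\geq2$ is arbitrary. For a prime $p$ dividing $m$, let $X_p\to Y$ be the intermediate cover of degree $p$. Its canonical bundle is the pull-back of $K_Y\otimes L^{m-m/p}$, and $p_g(X_p)=\sum_{r=0}^{p-1}h^0(K_Y\otimes L^{rm/p})$. Thus
$$
p_g(X_p)>0\quad\Longleftrightarrow\quad H^0(Y,K_Y\otimes L^{m-m/p})\neq0.
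$$

Let $k\subset\CC$ be a countable algebraically closed field over which $Y$ and $L$ are defined. We call $F$, and also $B$, very general if $F$ lies on no proper subvariety of $H^0(Y,L^m)$ defined over $k$. These sections are dense in the classical topology, and they form one orbit under $Aut(\CC/k)$.

Cohomology with finite coefficients is \'etale cohomology, so such an automorphism transports all the groups and maps of \ref{phi}. The stabilizer of a very general $F$ maps onto the \'etale fundamental group of the space of sections with smooth divisor. Hence $N$ and $N^1H^n(X)$ are invariant under monodromy.

\subsection{Theorem}\label{main}
Let $Y$ be a smooth projective variety of dimension $n$. Assume either that $Y=\PP^n$ with $n\geq2$, or that $n\geq3$ and $L=L_1\otimes\cdots\otimes L_{n-2}$ with all $L_i$ very ample. Let $B\in|L^m|$ be very general and let $p$ be a prime dividing $m$.
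\begin{itemize}
\item[i)] If $p_g(X_p)>0$, then $\frac mp\Van\not\subset N$, and $N/i^*H^{n-1}(Y)$ has no element of order $p$.
\item[ii)] If $p_g(X_p)=0$, then $\frac mp\Van\subset N$. This holds for every smooth $B$.
\end{itemize}
In particular, if $p_g(X_p)>0$ for all primes $p$ dividing $m$, then
$$
N=i^*H^{n-1}(Y).
$$
The converse holds whenever the integral vanishing cohomology of $B$ has rank at least two.

\subsection{Vanishing cycles}\label{van}
We recall some Lefschetz theory (\cite{L}, \cite{V}, Ch.\ 2, 3). Let $\Sigma$ be a smooth hyperplane section of a smooth projective variety $Z$ with $\dim Z\geq2$. Let $\Lambda$ be the kernel of the Gysin map on the middle integral cohomology of $\Sigma$. Then $\Lambda$ is generated by the vanishing cycles $\delta$ of a Lefschetz pencil. These are conjugate up to sign under the monodromy group, which is generated by the maps $x\mapsto x\pm\langle x,\delta\rangle\delta$. It follows that:

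\smallskip
\noindent$(*)$ {\it If ${\rm rk}\,\Lambda\geq2$, then for each $\delta$ and each prime $p$ there is a vanishing cycle $\delta'$ with $\langle\delta,\delta'\rangle$ prime to $p$.}
\smallskip

\noindent Otherwise, by conjugacy, all these intersection numbers would be divisible by $p$. The monodromy would act trivially on $\Lambda/p\Lambda$, which would then be cyclic.

Now take $\Sigma=B$. By \ref{facts}a) the map $H^n(U,\ZZ)\to H^n(U)$ is onto, so the vanishing cycles generate $\Van$. By Poincar\'e duality, $\Van^\perp=i^*H^{n-1}(Y)$. Suppose that $x\in N$ has order $p$ modulo this subgroup. Then $\langle x,\delta\rangle\in\ZZ/m$ has order $p$ for some $\delta$. As $N$ is invariant under monodromy, it contains $\langle x,\delta\rangle\delta$, and hence all of $\frac mp\Van$. So the second assertion of \ref{main}i) follows from the first.

The converse at the end of the theorem follows from ii) and $(*)$, since $\frac mp\delta'\notin\Van^\perp$.

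\subsection{The case $p_g(X_p)=0$}
We prove \ref{main}ii). First we show that $X_p$ is uniruled. If $Y=\PP^n$ it is a Fano variety. Otherwise write $L^{m-m/p}=L_1\otimes\cdots\otimes L_{n-3}\otimes M$ with $M$ very ample, and let $Z$ be the threefold cut out by general members of $|L_1|,\ldots,|L_{n-3}|$. Adjunction and Kodaira vanishing give $H^0(Z,K_Z\otimes M)=0$.

Sommese proved that, for a very ample $M$ on a smooth threefold $Z$, the bundle $K_Z\otimes M$ has a section as soon as one of its positive powers does (\cite{So}, see also \cite{H}). As $Z$ is general, no positive power of $K_Y\otimes L^{m-m/p}$ has a section. By the non-vanishing theorem (\cite{BCHM}, Thm D) this bundle is not pseudo-effective. Hence neither is $K_{X_p}$, and $X_p$ is uniruled by \cite{BDPP}.

Let $\pi:V_p\to U$ be the restriction of $X_p\to Y$, and let $\sigma$ generate its Galois group. By \ref{facts}a) each $\beta\in H^n(U,\ZZ)$ is a trace $\pi_*b$ with $b\in H^n(V_p,\ZZ)$. Then
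$$
\pi^*\beta=(1+\sigma+\cdots+\sigma^{p-1})b\equiv(\sigma-1)^{p-1}b\pmod p.
$$
The class on the right has zero residue, because $\sigma$ fixes the ramification divisor pointwise. So it extends to $X_p$, and by \ref{facts}c) it vanishes on a dense open set. Thus $\frac mpf^*\beta=0$ in $H^n(\CC(X))$.
\qed

\medskip
For \ref{main}i) it suffices to find one suitable branch divisor, which may be arbitrarily singular.

\subsection{Proposition}\label{spec}
Let $F_0\in H^0(Y,L^m)$ be non-zero, let $U_0=\{F_0\neq0\}$, and let $V_0$ be a component of the \'etale cover $w^m=F_0$ of $U_0$. Suppose there is a $\theta\in H^n(U_0)$ such that the image of $\frac mp\theta$ in $H^n(\CC(V_0))$ does not come from $H^n_{nr}(Y)$.

Then $\frac mp\Van\not\subset N$ for very general $F$.

\ts
Assume the contrary. Then for each $\beta$ in the finite group $H^n(U)$ there is a $y\in H^n_{nr}(Y)$ with $f^*(\frac mp\beta-y)=0$ in $H^n(\CC(X))$. The group $H^n_{nr}(Y)$ does not change when $k$ is extended to $\CC$ (\cite{CT1}, Thm 4.4.1). So these classes $y$ are represented by a finite set $S\subset H^n(W)$, with $W\subset Y$ open and defined over $k$. The group $Aut(\CC/k)$ acts trivially on $H^n(W)$.

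There is a non-zero section $G$ of some power $L^r$ with the following property: for each $\beta\in H^n(U)$ there is a $y\in S$ such that $f^*(\frac mp\beta-y)$ vanishes over $W\cap\{FG\neq0\}$. By conjugation, every very general $F$ has such a $G$, with the same $r$, $W$ and $S$.

Choose very general sections $F_\nu$ converging to $F_0$, and put $U_\nu=\{F_\nu\neq0\}$. After scaling and passing to a subsequence, the corresponding $G_\nu$ converge to some $G_0\neq0$. Let $Q$ be a compact deformation retract of $W_0=W\cap\{F_0G_0\neq0\}$. For large $\nu$ the section $F_\nu G_\nu$ has no zero on $Q$. Moreover $F_\nu/F_0$ is close to $1$ on $Q$, so the two covers of $Q$ are isomorphic.

We claim that $\theta|_Q$ extends to $U_\nu$. Give $L$ a hermitian metric of positive curvature, and choose $\eta>0$ with $\|F_0\|>4\eta$ on $Q$. Take $\nu$ so large that $\|F_\nu-F_0\|<\eta$ on $Y$, and pick a regular value $c\in(2\eta,3\eta)$ of $\|F_\nu\|$. Then
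$$
Q\;\subset\;\Omega:=\{\|F_\nu\|\geq c\}\;\subset\;U_0\cap U_\nu.
$$
The function $-\log\|F_\nu\|$ is a strictly plurisubharmonic exhaustion of $U_\nu$. By \ref{facts}a), $\theta|_\Omega$ extends to a class $\beta\in H^n(U_\nu)$.

Hence, for some $y\in S$, the class $\frac mp\theta-y$ vanishes on the cover $w^m=F_0$ of $Q$. It then vanishes on the cover of $W_0$, which contradicts the hypothesis.
\qed

\section{Reducible branch divisors}\label{red}

\subsection{}
In this section $n\geq3$, $L=L_1\otimes\cdots\otimes L_{n-2}$ and $p_g(X_p)>0$. We also assume that $Y\neq\PP^3$, as that case is treated in section \ref{proj}. We construct $F_0$ and $\theta$ such that $\frac mp\theta$ has a non-zero residue on some smooth birational model of $V_0$ which maps to $Y$. Classes from $H^n_{nr}(Y)$ have no such residue, so Proposition \ref{spec} applies.

\subsection{Lemma}\label{flag}
Let $M_1,\ldots,M_r$ be very ample, with $1\leq r\leq n-1$ and $H^0(Y,K_Y\otimes M_1\otimes\cdots\otimes M_r)\neq0$. Let $D_i\in|M_i|$ be general for $i<r$, and put $Z=D_1\cap\cdots\cap D_{r-1}$.
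\begin{itemize}
\item[a)] For each $D_r\in|M_r|$ not containing $Z$, the iterated residue
$$
H^n(Y-\textstyle\bigcup D_i,\ZZ)\lra H^{n-r+1}(Z-D_r,\ZZ)
$$
is surjective.
\item[b)] For general $D_r$, the vanishing cohomology of $\Sigma=Z\cap D_r\subset Z$ contains a non-zero holomorphic form. In particular $(*)$ applies to $\Sigma$.
\end{itemize}

\ts
For $s<r$ the variety $Z_s=(D_1\cap\cdots\cap D_{s-1})-(D_{s+1}\cup\cdots\cup D_r)$ is smooth and affine of dimension $n-s+1$. The cokernel of the residue along $Z_s\cap D_s$ embeds into $H^{n-s+2}(Z_s,\ZZ)=0$. This proves a).

By adjunction, the given section restricts to a form of top degree on $Z$ with a simple pole along $\Sigma$. Its residue is non-zero and lies in the vanishing cohomology. So does the complex conjugate of the residue, so the rank is at least two.
\qed

\subsection{The case $m=2$}
Apply the lemma with $r=n-2$ and $M_i=L_i$, and take $D_r$ very general. Then $\Sigma$ is a surface whose vanishing cohomology has a non-zero $(2,0)$ part. By the Noether-Lefschetz theorem (\cite{V}, \S 3.3) this vanishing cohomology contains no non-zero rational Hodge class. Hence $Pic(\Sigma)$ is orthogonal to all vanishing cycles.

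Choose $\delta,\delta'$ with $\langle\delta,\delta'\rangle$ odd. Then $\delta'$ mod $2$ does not lie in $Pic(\Sigma)/2$, so it is non-zero in $H^2(\CC(\Sigma))$. It is the residue of a class on $Z-\Sigma$, and thus the iterated residue of a class $\theta$ on $Y-\bigcup D_i$. In particular the residue of $\theta$ in $H^{n-1}(\CC(D_1))$ is non-zero.

Let $u\in H^0(Y,L)$ have divisor $\sum D_i$ and put $F_0=u^2$. Then $V_0=U_0=Y-\bigcup D_i$, and $\theta$ is as required.

\subsection{The case $m\geq3$}
Put $l=\lceil m/2\rceil$. We first check that $H^0(Y,K_Y\otimes L^l)\neq0$. For $m=3,4$ we have $l=m-m/p$, so this is our hypothesis. For $m\geq5$ the bundle $L^{l-1}$ is a product of $n-1$ very ample bundles, which for $n=3$ we take to be powers of $L$. Let $\Gamma$ be the curve cut out by general sections of these. By Kodaira vanishing, $H^0(Y,K_Y\otimes L^l)$ maps onto $H^0(\Gamma,K_\Gamma\otimes L)$. The latter group vanishes only if $L$ has degree one on $\Gamma$. That forces $n=3$ and $c_1(L)^3=1$, so $Y=\PP^3$, which we excluded.

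Now apply the lemma with $r=n-1$, $M_1=L^{l-1}$ and $M_{i+1}=L_i$, so that $Z$ is a surface. Choose $D_r$ such that $\Gamma_0=Z\cap D_r$ is a nodal member of a Lefschetz pencil. Let $\delta$ be its vanishing cycle on a nearby smooth member, and let $\delta'$ be as in $(*)$. As $\delta\neq0$, the curve $\Gamma_0$ is irreducible.

Collapsing $\delta$ to the node takes $\delta'$ to a cycle on $\Gamma_0$ which bounds in $Z$. This cycle is the boundary of a class in
$$
H_2(Z,\Gamma_0;\ZZ)\cong H^2(Z-\Gamma_0,\ZZ).
$$
Taking the residue of that class along $\Gamma_0$, and then at one branch of the node, gives $\pm\langle\delta,\delta'\rangle$. We lift the class to $\theta\in H^n(Y-\bigcup D_i,\ZZ)$.

Let $s\in H^0(Y,L^{l-1})$ and $u\in H^0(Y,L)$ have divisors $D_1$ and $D_2+\cdots+D_r$. Define
$$
t=s/u^{l-1},\qquad F_0=u^m\,t(1+t)=u^{m-2l+2}\,s\,(u^{l-1}+s).
$$
Since $m-2l+2\geq1$, the class $\theta$ is defined on $U_0$. The cover is the pull-back under $t$ of the curve $C:v^m=t(1+t)$.

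Let $T$ be a sufficiently small affine open subset of $D_1\cap D_2$, and let $y$ be a local equation of $D_2$ near $T$. Then $ty^{l-1}$ is a local equation of $D_1$. Adjoining $t$ to the regular functions gives a smooth birational model. On it the divisor $E=\{y=0\}\cong T\times{\bf A}^1$ meets the strict transform $\{t=0\}$ of $D_1$ transversally. The residue $\partial_E\theta$ lies in $H^{n-1}(T\times\CC^*)$. As $T$ is affine of dimension $n-2$, the K\"unneth formula gives
$$
\partial_E\theta=(t)\cup\theta',\qquad\theta'\in H^{n-2}(T).
$$
The residues along $E$ and $\{t=0\}$ anticommute, so $\theta'=\pm\partial_T\partial_{D_1}\theta$.

The cover is \'etale over the generic point of $E$, and the divisor above $E$ is birational to $T\times C$. Taking the remaining residues in the factor $T$, down to the branch of the node, we arrive at
$$
\pm\langle\delta,\delta'\rangle\,(t)\;\in\;H^1(\CC(C))=\CC(C)^*/\CC(C)^{*m}.
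$$
By Kummer theory $(t)$ has order $m$ in this group. As $\langle\delta,\delta'\rangle$ is prime to $p$, the class $\frac mp\theta$ has a non-zero residue on the cover. This proves Theorem \ref{main} when $Y$ is not a projective space.

\section{Cyclic covers of projective space}\label{proj}

\subsection{}
Let $Y=\PP^n$ and $e=\deg B$. The condition $p_g(X_p)>0$ reads
$$
e-e/p\geq n+1.
$$
Let $q=p^a$ be the largest power of $p$ dividing $m$. We will show that a symbol is not divisible by $p$ by examining its logarithmic differential on the cover of degree $q$. As in Koll\'ar's work \cite{K}, this cover becomes inseparable mod $p$.

The following lemma is a form of the Gauss congruences for logarithmic Jacobians, cf.\ \cite{BHS}. We write $\dlog(u_1,\ldots,u_n)$ for $du_1/u_1\wedge\cdots\wedge du_n/u_n$.

\subsection{Lemma}\label{gauss}
Let $\cO$ be a domain of characteristic zero, let $u_1,\ldots,u_n$ be units in $\cO[[z_1,\ldots,z_n]]$, and write
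$$
\dlog(u_1,\ldots,u_n)=\sum_{I\in\ZZ_{>0}^n}a_Iz^I\,\dlog(z_1,\ldots,z_n).
$$
Then for each primitive vector $J\in\ZZ^n_{>0}$ we have
$$
\exp\Big(\sum_{r\geq1}a_{rJ}\,\xi^r/r\Big)\;\in\;1+\xi\cO[[\xi]].
$$

\ts
Each unit is a constant times a convergent product of factors $1-cz^I$. By multilinearity we may thus assume that $u_i=1-c_iz^{I_i}$. With $\Delta=\det(I_1,\ldots,I_n)$ we get
$$
\sum a_Iz^I=(-1)^n\Delta\sum_{\kappa\in\ZZ^n_{>0}}c^\kappa z^{\kappa_1I_1+\cdots+\kappa_nI_n}.
$$
We may assume that $\Delta\neq0$ and that some exponent is a multiple of $J$. The $\kappa$ for which this happens are the positive multiples of one primitive vector $\lambda$, say $\sum\lambda_iI_i=dJ$. Completing $\lambda$ to a basis of $\ZZ^n$ shows that $d$ divides $\Delta$. The exponential is then $(1-c^\lambda\xi^d)^{\pm\Delta/d}$.
\qed

\subsection{The choice of $F_0$}\label{choice}
Let $R$ be the ring of Witt vectors of $\bar\FF_p$, with Frobenius automorphism $\phi$. We identify $\CC$ with an algebraic closure of $R[1/p]$ and write $\cO\subset\CC$ for the valuation ring. A bar denotes reduction to $\bar\FF_p$. Consider the forms
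$$
F_0=\sum c_Ix^I\qquad(I\in\ZZ_{>0}^{n+1},\;|I|=e,\;c_I\in R),
$$
and put $g=F_0(1,t_1,\ldots,t_n)$ and $g_n=t_n\,\partial g/\partial t_n$. We claim that the $c_I$ can be chosen so that:

\smallskip
\noindent$(**)$ {\it $\bar g_n\neq0$, and $\bar g^{\,q-1}$ contains a monomial whose exponents are all divisible by $q$.}
\smallskip

The first condition holds for general $\bar c_I$. For the second, put $b_0=0$ and choose vectors $b_1\leq\cdots\leq b_a$ in $\ZZ_{>0}^{n+1}$ with $|b_s|=e-e/p^s$. This is possible exactly because $e-e/p\geq n+1$. For $0\leq s<a$ the vector $v_s=pb_{s+1}-b_s$ has entries $\geq p-1$, and $|v_s|=(p-1)e$. So $v_s$ is a sum of $p-1$ of the exponents $I$. Moreover $\sum p^sv_s=qb_a$.

Treat the $\bar c_I$ as variables and expand
$$
\bar F_0^{\,q-1}=\prod_{s=0}^{a-1}\big(\bar F_0^{\,p-1}\big)^{p^s}.
$$
The multinomial coefficients in $\bar F_0^{\,p-1}$ are non-zero. By uniqueness of expansions in base $p$, different choices of terms in the factors give different monomials in the $\bar c_I$. Hence the coefficient of $x^{qb_a}$ is a non-zero polynomial in the $\bar c_I$. This proves the claim, and we fix such an $F_0$.

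\subsection{Proposition}\label{symbol}
Let $K=\CC(t_1,\ldots,t_n,w)$ with $w^q=g$. Then the symbol $\{t_1,\ldots,t_n\}$ is not divisible by $p$ in $K_n^M(K)$.

\ts
Let $\mathcal X$ be the $R$-scheme defined by $w^q=g$ and $t_1\cdots t_nwg_n\neq0$. It is smooth over $R$, and its special fibre is integral because $\bar g$ is not a $p$-th power. On $\mathcal X$ we have
$$
\dlog(t_1,\ldots,t_n)=q\,\omega,\qquad\omega=\frac g{g_n}\dlog(t_1,\ldots,t_{n-1},w).
$$
Suppose that the symbol is divisible by $p$. Then $p^{a-1}\omega$ is a finite sum of forms $\dlog(u_1,\ldots,u_n)$ with $u_i\in K^*$.

After multiplication by a constant, each $u_i$ is a quotient of two elements of $\cO[t,w]/(w^q-g)$ with non-zero reduction. Choose a closed point of the special fibre at which none of these reductions vanishes. Lift it to an $R$-point of $\mathcal X$, with local coordinates $z_1,\ldots,z_n$ over $R$. The $u_i$ become units in $\cO[[z]]$, and
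$$
\omega=\sum\omega_Iz^I\dlog(z_1,\ldots,z_n),\qquad\omega_I\in R.
$$
By Lemma \ref{gauss}, for primitive $J$ the series $\exp(\sum_rp^{a-1}\omega_{rJ}\xi^r/r)$ has coefficients in $\cO\cap R[1/p]=R$.

If $\exp(\sum\alpha_r\xi^r/r)\in1+\xi R[[\xi]]$, then $\alpha_{pr}\equiv\phi(\alpha_r)$ mod $prR$. This is Dwork's lemma, and one checks it on the factors $1-c\xi^d$. Taking $r$ divisible by $p^{a-1}$, we find that $\bar\omega_{pI}=\bar\omega_I^{\,p}$ whenever $p^{a-1}$ divides $I$. The Cartier operator $\cC$ replaces the coefficients $\bar\omega_I$ by $\bar\omega_{pI}^{1/p}$. Therefore
\begin{equation}\label{cart}
\cC^a\bar\omega=\cC^{a-1}\bar\omega.
\end{equation}

We now compute both sides. Put $P=w^q-\bar g$. Up to sign, $\bar\omega$ is the Poincar\'e residue of the form $(w^q/P)\dlog(w,t_1,\ldots,t_n)$, and $\cC$ commutes with this residue. For $r=p^s$ with $s\leq a$ we have, in characteristic $p$,
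$$
\frac{w^q}P=\frac1{P^r}\sum_{i=0}^{r-1}w^{q(r-i)}\bar g^{\,i}.
$$
Writing $\Pi_r(\sum\gamma_It^I)=\sum\gamma_{rI}^{1/r}t^I$, we obtain
$$
\cC^s\bar\omega=\Big(\sum_{i=0}^{r-1}w^{-iq/r}\,\Pi_r(\bar g^{\,i})\Big)\bar\omega.
$$
The elements $1,w^{-1},\ldots,w^{1-q}$ are linearly independent over $\bar\FF_p(t_1,\ldots,t_n)$. For $s=a-1$ only exponents divisible by $p$ occur. For $s=a$ the coefficient of $w^{1-q}$ is $\Pi_q(\bar g^{\,q-1})$, which is non-zero by $(**)$. This contradicts (\ref{cart}).
\qed

\subsection{End of the proof of Theorem \ref{main}}
Since $x_0\cdots x_n$ divides $F_0$, the class $\theta=(t_1)\cup\cdots\cup(t_n)$ is defined on $U_0$. By Proposition \ref{symbol} and \ref{facts}b) it is non-zero in $H^n(K,\ZZ/p)$. The degree of $\CC(V_0)$ over $K$ is prime to $p$, so $\theta$ remains non-zero in $H^n(\CC(V_0),\ZZ/p)$. By \ref{facts}b) again, $\frac mp\theta\neq0$ in $H^n(\CC(V_0))$. As $H^n_{nr}(\PP^n)=0$, Proposition \ref{spec} applies.
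\qed

\section{Consequences and remarks}\label{exa}

\subsection{Corollary}\label{three}
Let $Y$ be a rational threefold, let $L$ be very ample and let $B\in|L^m|$ be very general. Let $p$ be a prime dividing $m$. Then
$$
\Phi:Br(B)_m\lra H^3_{nr}(X,\ZZ/m)
$$
is injective on the $p$-primary part if $p_g(X_p)>0$, and it vanishes on $Br(B)_p$ otherwise.

\ts
As $H^2(Y)=Pic(Y)/m$, the kernel is a quotient of $N/i^*H^2(Y)$, and \ref{main}i) applies. If $p_g(X_p)=0$, then $X_p$ is uniruled, and on $Br(B)_p$ the map factors through $H^3_{nr}(X_p,\ZZ/p)=0$.
\qed

\subsection{Example}
Let $B\subset\PP^n$ be very general of degree $e\geq3$, let $m$ divide $e$, and let $p$ be the smallest prime factor of $m$. Then $\Phi$ is injective on $H^{n-1}(B)/i^*H^{n-1}(\PP^n)$ if and only if $e-e/p\geq n+1$. For double covers the bound is $e\geq2n+2$, and for $n=2$ the first case is that of the K3 double planes in \cite{vG}, \S 9.

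For $n=3$ and $e\geq4$, the group $Br(B)_m$ embeds into $H^3_{nr}(X)$ except when $(m,e)$ is $(2,4)$, $(4,4)$, $(2,6)$ or $(6,6)$. For the octic double solid we get a subgroup $(\ZZ/2)^{301}$, whereas $H^3(X)\cong(\ZZ/2)^{300}$. So $\Phi$ also produces unramified classes which do not come from $H^3(X)$.

\subsection{Corollary}\label{quot}
In Theorem \ref{main}, let $Y$ be rational, $m=2$ and $p_g(X)>0$. Then the hypotheses of Theorem \ref{thmdbl} hold, and there is an exact sequence
$$
0\lra\overline{\Van}\lra\bar H^n(X)\lra H^n(Y)\lra0.
$$

\ts
We use the Smith sequence with coefficients in $\ZZ/2$,
$$
H_q(Y,B)\lra H_q(X)\stackrel{f_*}{\lra}H_q(Y)\lra H_{q-1}(Y,B),
$$
whose first map takes the inverse image of a chain. Since $B$ is ample, $H_q(Y,B)=0$ for $q<n$. Hence $f^*$ is bijective on $H^q$ for $q<n$, and $f_*$ is onto on $H^n$. Also $i_*H^{n-2}(B)=[B]\cup H^{n-2}(Y)=0$.

The group $H_n(Y,B)$ is generated by the thimbles of a Lefschetz pencil (\cite{L}). The inverse image of a thimble with boundary $\delta$ is a vanishing sphere of $X$, and its class in $\bar H^n(X)$ is $\Phi(\delta)$. This is non-zero by \ref{main}i) and the conjugacy of the vanishing cycles. As $N^1H^n(X)$ is invariant under monodromy, the Picard-Lefschetz formula shows that it is orthogonal to all these spheres. They generate the kernel of $f_*$, so $N^1H^n(X)\subset f^*H^n(Y)$.
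\qed

\medskip
For double solids we can treat every smooth branch surface. The result is an analogue of the sequence for double planes in \cite{IOOV}, Theorem 1.1.

\subsection{Proposition}\label{solid}
Let $f:X\to\PP^3$ be a double cover with smooth branch surface $B$. Let $h$ be the hyperplane class and put $A=CH^2(X)/\ZZ f^*h^2$. Then there is an exact sequence
$$
0\to\frac{Pic(B)}{2Pic(B)+\ZZ h}\to A_2\to Br(B)_2\stackrel{\Phi}{\to}H^3_{nr}(X)\to A/2A\stackrel{\deg}{\lra}\ZZ/2.
$$

\ts
Let $\ell$ be a line transversal to $B$. A prime will denote the complement of $\ell$ or of its inverse image. The variety $Y'=\PP^3-\ell$ has the homotopy type of $\PP^1$, and $H^1(B')=0$. The Gysin sequences show that $\partial:H^3(U')\to H^2(B')=H^2(B)$ is bijective, that $h$ generates $H^2(U')$, and that $H^3(X')$ embeds into $H^3(V')$. As $H^3(Y')=0$, the sequence in \ref{dblseq} gives $H^3(X')=f^*H^3(U')$ and
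$$
H^3(X')\cong H^2(B)/\langle h\rangle.
$$
Under this isomorphism the map $H^3(X')\to H^3_{nr}(X')=H^3_{nr}(X)$ is the surjection onto $Br(B)_2$ followed by $\Phi$. The kernel of that surjection is $Pic(B)/(2Pic(B)+\ZZ h)$.

We have $CH^2(X')=A$. By \cite{BO} and \cite{MS} there are exact sequences
$$
0\to N^1H^3(X')\to H^3(X')\to H^3_{nr}(X)\to A/2A\to H^4(X'),
$$
$$
0\to H^1(X',\cK_2)/2\to N^1H^3(X')\to A_2\to0.
$$
As in the proof of \ref{quot}, $H^2(X)\cong\ZZ/2$ is generated by $f^*h$. So $H^3(X,\ZZ)$ has no 2-torsion, and the degree identifies $H^4(X)$ with $\ZZ/2$. The irreducible curve $f^{-1}(\ell)$ has degree two, so $H^4(X)$ embeds into $H^4(X')$. Its class in $CH^2(X)$ has infinite order, so $H^1(X',\cK_2)=H^1(X,\cK_2)$ by localization.

The last group is the direct sum of a divisible group and $H^3(X,\ZZ)_{tors}$ (\cite{CTR}, Thm 2.2). Hence $N^1H^3(X')\cong A_2$, and the sequence follows.
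\qed

\subsection{Open cases}
For $n\geq4$ and $Y\neq\PP^n$ we do not know whether Theorem \ref{main} holds for every very ample $L$. For $n\geq4$ the group $H^{n-1}_{nr}(B)$ may also be larger than $\bar H^{n-1}(B)$, and we prove injectivity only on the latter. Finally, Theorem \ref{thmdbl} and Corollary \ref{quot} compute the quotient inside $\bar H^n(X)$. Proposition \ref{solid} shows that the cokernel in all of $H^n_{nr}(X)$ depends on a Chow group mod $2$, which we have not computed.

\end{document}
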